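\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmon}{T_{\mathrm{mon}}}

\title{On Monotone Search in Arbitrary Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study Kleinberg's small-world model over an arbitrary graph with $n$ vertices.
Each vertex receives a budget of random long-range links,
and a message has to find its target while seeing only the links of the vertices it visits.
A search is monotone if each of its steps reduces the distance to the target in the underlying graph.
With one link per vertex, Fraigniaud, Lebhar and Lotker gave graphs that require $2^{\Omega(\sqrt{\log n})}$ steps,
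and Fraigniaud and Giakkoupis showed that $2^{(\log n)^{1/2+o(1)}}$ steps always suffice.
We close this gap by proving that every graph can be augmented so that a memoryless monotone search
takes $2^{O(\sqrt{\log n})}$ expected steps.
Next we ask that the length of each step be at most $1+\eps$ times the progress it makes,
and we show that the optimal number of steps is $2^{\Theta(\sqrt{\log n\,\log(2/\eps)})}$ for all $2/n\le\eps\le1$.
Finally, for both kinds of search, our upper and lower bounds extend to every budget up to $n^{1/\log\log n}$,
and they still agree up to a constant factor in the exponent.
\end{abstract}

\section{Introduction}
Short paths in a large network are of little use unless its members can find them.
Milgram's experiment~\cite{milgram} suggested that people are good at this:
letters reached a stranger after a few hops, although each sender knew only his or her own acquaintances.
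The same task arises in peer-to-peer and overlay networks, where a node can afford to maintain only a few links.

Kleinberg~\cite{kleinberg} modeled this situation by a network with two kinds of links.
The \emph{local} links form an underlying graph that is known to everybody.
The \emph{long-range} links are random, and each is known only to the vertex it leaves.
Distances in the underlying graph serve as a guide, and the holder of a message passes it to somebody who is closer to the target.
We call a search with this property \emph{monotone}.
The best known example is \emph{greedy} search, which always takes the closest available vertex.

Kleinberg's underlying graph was a grid, but real networks need not have any such structure.
It is therefore natural to ask how fast a search can be when the underlying graph is arbitrary
and the distribution of the long-range links is chosen as well as possible.
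Monotonicity is essential to this question.
Without it one could search in a spanning tree, in polylogarithmically many steps~\cite{fraigniaud},
along a route that has nothing to do with distances in the graph.

In this paper we answer the question for monotone search, up to a constant factor in the exponent.
We also determine how the answer depends on the number of links per vertex and on how straight the route has to be.

\subsection{Previous work}
Kleinberg~\cite{kleinberg} proved that a grid with one long-range link per vertex can be searched greedily in $O(\log^2 n)$ expected steps.
Polylogarithmic bounds were then obtained by Duchon, Hanusse, Lebhar and Schabanel~\cite{duchon} for graphs of bounded growth,
by Slivkins~\cite{slivkins} for bounded doubling dimension,
by Fraigniaud~\cite{fraigniaud} for bounded treewidth,
and by Abraham and Gavoille~\cite{abraham} for graphs with an excluded minor.

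Fraigniaud, Lebhar and Lotker~\cite{fll} showed that such bounds cannot hold for all graphs.
On high-dimensional tori with diagonals, their counting argument gives a lower bound of $2^{\Omega(\sqrt{\log n})}$ steps
for every distribution of links, and it applies to every monotone search.
Fraigniaud, Gavoille, Kosowski, Lebhar and Lotker~\cite{fgkll} showed that every graph can be augmented
so that greedy search takes $\widetilde O(n^{1/3})$ steps.

The work closest to ours is that of Fraigniaud and Giakkoupis~\cite{fg}.
They considered a monotone variant of greedy search, which uses a long-range link only if it makes sufficient progress,
and proved an upper bound of $2^{(\log n)^{1/2+o(1)}}$ steps on every graph.
To our knowledge this is the best previous bound for monotone search.
Its exponent exceeds that of the lower bound by an unbounded factor, and we remove this factor.
Our link distribution and our search rule are different from theirs, and use more of the structure of the underlying graph.

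Navigability has also been studied recently for nearest neighbor search, see for instance~\cite{diwan, conroy}.
There the input is a set of points with no local links, and the questions are of a different nature.

Our proofs rely on several known techniques.
Looking for a radius at which balls grow slowly is classical~\cite{awerbuch}, and ball growth is also central in~\cite{fg}.
Bounds of the form $2^{O(\sqrt{\log n})}$ for the diameter of equilibria in network creation games~\cite{demaine, adhl, ehsani}
come from showing that balls must expand when no useful link can be added, and Lemma~\ref{lem:expand} is an argument of this type.
We use the heavy paths of Sleator and Tarjan~\cite{sleator}.
Our lower bound combines the counting argument of~\cite{fll} with generators in convex position,
in the manner of Behrend~\cite{behrend} and Hesse~\cite{hesse}.

\subsection{Our model and notation}
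Let $G$ be a connected, undirected and unweighted graph.
All distances are measured in $G$, and $B_r(x)=\{y:\dist(x,y)\le r\}$.
Let $q$ be a positive integer, called the \emph{budget}.
An \emph{augmentation} of $G$ gives each vertex a probability distribution on $V(G)$.
Each vertex draws $q$ \emph{contacts} from its distribution, and all draws are independent.

A \emph{search} moves a message from a source $s$ to a target $t$.
It knows $G$ and the distributions, but it learns the contacts of a vertex only on arriving there.
A \emph{step} goes from the current vertex to one of its neighbors in $G$ (a \emph{local} step) or to one of its contacts.
When the target is fixed, we write
$$f(x)=\dist(x,t),\qquad \loss(x,y)=\dist(x,y)-\bigl(f(x)-f(y)\bigr).$$
The step from $x$ to $y$ has \emph{length} $\dist(x,y)$ and \emph{progress} $f(x)-f(y)$.
The triangle inequality gives
\begin{equation}\label{eq:loss}
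0\le\loss(x,y)\le2\dist(x,y),\qquad \loss(x,z)\le\loss(x,y)+\loss(y,z).
\end{equation}

We consider two versions of the problem.
In the \emph{monotone} version, a step is \emph{legal} if its progress is positive.
In the \emph{$\eps$-direct} version, a step is legal if its progress is positive and its length is at most $1+\eps$ times its progress.
A search may take only legal steps.
Thus an $\eps$-direct search is monotone, and its route has total length at most $(1+\eps)\dist(s,t)$.

The \emph{search time} of $G$ is the infimum, over all augmentations and searches,
of the largest expected number of steps over all pairs $(s,t)$.
We write $\Tmon(n,q)$ and $T_\eps(n,q)$ for the largest search time of a graph with at most $n$ vertices in the two versions.
Logarithms are binary, except for $\ln$, and all hidden constants are absolute.
For $2/n\le\eps\le1$ we put
$$\lambda=\log\frac2\eps,\qquad \sigma=\sqrt{\lambda\log n},\qquad F=\frac{\lambda\log n}{\sigma+\log q}.$$
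In the monotone version we use the same notation with $\lambda=1$.
In both cases $1\le\lambda\le\log n$ and $F\le\sigma\le\log n$.

\subsection{Our results and organization of the paper}
We prove that for $q\le n^{1/\log\log n}$ the worst search time is $2^{\Theta(F)}$ in both versions.
In particular,
$$\Tmon(n,1)=2^{\Theta(\sqrt{\log n})}.$$
Table~\ref{t:results} spells out the bounds.
They show that a budget as large as $2^{\sigma}$ changes the exponent by at most a constant factor.
They also show that one link per vertex allows $\eps$-direct search in $n^{o(1)}$ steps on all graphs exactly when $\eps=n^{-o(1)}$.

In Section~\ref{sec:augmentation} we construct the augmentation.
It selects a sparse set of hubs at each scale, and it lets a message that has reached a hub travel quickly along an exact shortest path
for a distance much larger than the scale of the hub.
In Section~\ref{sec:upper} we use these exact segments to correct the error made in jumping to a hub and to choose the next jump.
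This gives an upper bound of $2^{O(F)}\log^5n$, which a memoryless search attains.
In Section~\ref{sec:lower} we prove the matching lower bound.
Section~\ref{sec:conclusion} lists some questions that our results leave open.

\begin{table}[ht]
\begin{center}
\caption{The worst search time, for $2/n\le\eps\le1$ and $q\le n^{1/\log\log n}$}
\label{t:results}
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|ccc|}
\hline & $q\le2^{\sigma}$ & $q\ge2^{\sigma}$\\
\hline \textbf{Monotone} & $2^{\Theta(\sqrt{\log n})}$ & $2^{\Theta(\log n/\log q)}$\\
\hline \textbf{$\eps$-direct} & $2^{\Theta(\sqrt{\log n\,\log(2/\eps)})}$ & $(2/\eps)^{\Theta(\log n/\log q)}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{An augmentation for arbitrary graphs}
\label{sec:augmentation}
In this section we define the link distributions and establish their basic properties.
Fix a graph $G$ with at most $n$ vertices, where $n\ge2$.
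Fix also $0<\eps\le1$, a budget $q$, and a real parameter $Q\ge\max\{2,q\}$ that will be chosen later.
Put
$$m=\lceil1/\eps\rceil,\qquad b=150m,\qquad C=4b+1,$$
$$L=\lfloor\log n\rfloor+1,\qquad \theta=\frac{q}{4QL^2},\qquad W=\left\lceil\frac{2\ln n}{\theta}\right\rceil.$$
A \emph{scale} is a number $r=WC^i\le n$, where $i$ is a nonnegative integer.
There are at most $L$ scales.

For a scale $r$, call a vertex $y$ \emph{$r$-flat} if
$$|B_{Cr}(y)|\le Q\,|B_r(y)|.$$
Let $H_r$ be a maximal set of $r$-flat vertices whose pairwise distances exceed $2r$.
Its elements are the \emph{hubs} of scale $r$.

\begin{lemma}\label{lem:hubs}
Every $r$-flat vertex is within distance $2r$ of a vertex of $H_r$.
Every vertex of $G$ is within distance $2br$ of at most $Q$ vertices of $H_r$.
\end{lemma}
\begin{proof}
The first statement holds because $H_r$ is maximal.
For the second, let $A=H_r\cap B_{2br}(x)$ be nonempty, and choose $c\in A$ for which $|B_r(c)|$ is smallest.
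The balls $B_r(a)$ with $a\in A$ are pairwise disjoint.
Since $\dist(a,c)\le4br$, they all lie in $B_{Cr}(c)$.
Therefore
$$|A|\,|B_r(c)|\le|B_{Cr}(c)|\le Q\,|B_r(c)|.\qedhere$$
\end{proof}

For each vertex $c$, fix a shortest path tree $S_c$ of $G$ rooted at $c$.
For each vertex of $S_c$ that has children, select a child with the largest number of descendants, and call the edge to it \emph{heavy}.
The other edges are \emph{light}.
The heavy edges divide the vertices into downward paths, called \emph{heavy paths}, some of which may be single vertices.
Going down a light edge at least halves the size of the subtree.
So a downward path has fewer than $L$ light edges and meets at most $L$ heavy paths.

We now give each vertex $x$ a set $\Lambda(x)$ of possible contacts.
For every scale $r$ and every $c\in H_r$ with $\dist(x,c)\le2br$, we put in $\Lambda(x)$
\begin{itemize}
\item the hub $c$, and
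\item for each $0\le j<L$, the vertex that lies $2^j$ edges below $x$ on the heavy path of $S_c$ through $x$, if there is one.
\end{itemize}
The contacts of $x$ are drawn uniformly from $\Lambda(x)$, or arbitrarily if this set is empty.

\begin{lemma}\label{lem:prob}
Each element of $\Lambda(x)$ is a contact of $x$ with probability at least $\theta$.
\end{lemma}
\begin{proof}
Let $N=2QL^2$.
By Lemma~\ref{lem:hubs}, $|\Lambda(x)|\le LQ(L+1)\le N$.
As $q\le N$, the probability is at least $1-e^{-q/N}\ge q/(2N)=\theta$.
\end{proof}

A monotone search never returns to a vertex.
Hence the contacts that it finds on arrival are independent of everything it has seen before,
and we may apply Lemma~\ref{lem:prob} at each step conditionally on the past.
The next lemma says that it is easy to leave a hub in any direction.

\begin{lemma}\label{lem:tree}
Let $c\in H_r$, and let $v$ be a vertex on the path from $c$ to the target $t$ in $S_c$, with $\dist(c,v)\le2br$.
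A search that is at $c$ can reach $v$ in at most $L^2/\theta+L$ expected steps, each with positive progress and zero loss.
\end{lemma}
\begin{proof}
The search moves only forward along the path from $c$ to $v$.
This is part of a shortest path to $t$, so the steps have positive progress and zero loss.

At a vertex $x\ne v$, let $\ell$ be the number of edges that the path from $x$ to $v$ shares with the heavy path through $x$.
If $\ell=0$, then the next edge is light, and we take it.
This happens fewer than $L$ times.
If $\ell\ge1$, let $y$ be the vertex $2^{\lfloor\log\ell\rfloor}$ edges ahead.
Since $\dist(x,c)\le2br$, we have $y\in\Lambda(x)$.
We move to $y$ if it is a contact of $x$, and call this a success.
Otherwise we take a local step.

A success either makes $\ell$ zero or decreases $\lfloor\log\ell\rfloor$, and a local step along the heavy path does not increase $\ell$.
So there are at most $L$ successes on each heavy path, and at most $L^2$ in total.
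Each step with $\ell\ge1$ is a success with conditional probability at least $\theta$.
Thus the expected number of these steps is at most $L^2/\theta$.
\end{proof}

\section{An upper bound for the search time}
\label{sec:upper}
In this section we show that the above augmentation can be searched in $2^{O(F)}\log^5n$ expected steps.
The proof has three parts.
We first define a deterministic plan for going from $s$ to $t$, then bound its number of stages, and then show how to follow it.

Fix $s$ and $t$.
Stage $i$ of the \emph{plan} has a starting vertex $c_i$ and a size $r_i$, beginning with $c_0=s$ and $r_0=W$.
Let $P_i$ be the path from $c_i$ to $t$ in $S_{c_i}$, and define the \emph{horizon} of the stage as
$$h_i=f(c_i)-2br_i.$$
If $h_i\le0$, then stage $i$ is the \emph{last} one, and we put $v_i=t$.
Otherwise let
$$Z_i=\{v\in V(P_i): br_i\le\dist(c_i,v)\le2br_i\},$$
and let $w_i$ be the vertex of $Z_i$ farthest from $c_i$, so that $f(w_i)=h_i$.
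An \emph{option} at stage $i$ is a triple $(v,c,r)$ of one of the following kinds.
\begin{enumerate}
\item The \emph{walk}: $v=c=w_i$ and $r=W$.
\item A \emph{jump}: $v\in Z_i$, $r$ is a scale, $c\in H_r$, and
\begin{equation}\label{eq:jump}
8mr\le f(v)-f(c)\le32mr,\qquad \loss(v,c)\le5r.
\end{equation}
\end{enumerate}
We let $(v_i,c_{i+1},r_{i+1})$ be an option that minimizes $f(c)-2br$.
In other words, the next horizon is made as low as possible.

The walk is always available, so $h_{i+1}<h_i$.
Thus the plan has at most $n$ stages.
If stage $i$ is not the last one, then for either kind of option we have
\begin{equation}\label{eq:stage}
0\le f(v_i)-f(c_{i+1})\le br_{i+1},\qquad \loss(v_i,c_{i+1})\le5r_{i+1}.
\end{equation}

The following lemma looks back from the end of a stage.
At every larger scale, up to the progress made so far,
it finds an earlier vertex from which a jump was allowed and from which the plan has been almost straight.

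\begin{lemma}\label{lem:back}
Let $j$ be a stage other than the last one, and let $r$ be a scale with
$$r\ge Cr_j\qquad\text{and}\qquad 30mr\le f(s)-f(w_j).$$
Then there are $i<j$ and $v\in Z_i$ such that
$$10mr\le f(v)-f(w_j)\le30mr\qquad\text{and}\qquad\loss(v,w_j)\le r.$$
\end{lemma}
\begin{proof}
Write $y=w_j$.
For $i<j$ let $R_i$ be the part of $P_i$ from $c_i$ to $v_i$, and let $R_j$ be the part of $P_j$ from $c_j$ to $y$.
List the vertices of $R_0,R_1,\dots,R_j$ in order.
By (\ref{eq:stage}), $f$ does not increase along this list.
In each $R_i$, mark the entries that belong to $Z_i$.
These form a nonempty final segment of $R_i$.
Let $v$ be the first marked entry with $f(v)\le f(y)+30mr$, and let $R_i$ be the part containing this entry.
Such an entry exists, since $y$ is marked.

First we show that $f(v)-f(y)\ge10mr$.
If $v$ is not the first marked entry of $R_i$, then the previous entry is marked and has value $f(v)+1$.
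In this case $f(v)=f(y)+30mr$.
Suppose now that $v$ is the first marked entry of $R_i$.
Then
$$f(v)=h_i+br_i\ge h_j+br_i=f(y)+br_i.$$
Let $u=v_{i-1}$ if $i>0$, and $u=s$ if $i=0$.
We have $f(u)\ge f(y)+30mr$, by the choice of $v$ in the former case and by assumption in the latter.
Moreover, (\ref{eq:stage}) gives
$$f(u)-f(v)\le2br_i\le2\bigl(f(v)-f(y)\bigr).$$
Hence $30mr\le f(u)-f(y)\le3(f(v)-f(y))$, as required.

Second, every $z\in Z_j$ satisfies $f(z)-f(y)\le br_j<10mr$.
So $i<j$.

Third, we bound the loss.
Moving forward along any $R_a$ has zero loss.
By (\ref{eq:loss}) and (\ref{eq:stage}),
$$\loss(v,y)\le\sum_{a=i+1}^{j}\loss(v_{a-1},c_a)\le5\sum_{a=i+1}^{j}r_a.$$
Along each $R_a$ the value of $f$ drops by at least $br_a$.
Therefore
$$b\sum_{a=i+1}^jr_a\le f(v)-f(y)\le30mr.$$
As $b=150m$, we obtain $\loss(v,y)\le r$.
\end{proof}

If the balls around $w_j$ grew slowly at such a scale, then the earlier vertex would have had a better option than the one we chose.

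\begin{lemma}\label{lem:expand}
Under the assumptions of Lemma~\ref{lem:back}, we have $|B_{Cr}(w_j)|>Q\,|B_r(w_j)|$.
\end{lemma}
\begin{proof}
Take $i$ and $v$ from Lemma~\ref{lem:back}, and suppose that $w_j$ is $r$-flat.
By Lemma~\ref{lem:hubs} there is $c\in H_r$ with $\dist(w_j,c)\le2r$.
Then
$$8mr\le10mr-2r\le f(v)-f(c)\le30mr+2r\le32mr,$$
and (\ref{eq:loss}) gives $\loss(v,c)\le r+4r$.
So $(v,c,r)$ is an option at stage $i$.
But
$$f(c)-2br\le f(w_j)+2r-2br<h_j\le h_{i+1},$$
which contradicts the choice made at stage $i$.
\end{proof}

Put $k=\lceil\log n/\log Q\rceil$.
A ball cannot grow by a factor greater than $Q$ as many as $k$ times, and this forces every stage to be long.

\begin{lemma}\label{lem:stages}
The plan has at most $LC^k+1$ stages.
\end{lemma}
\begin{proof}
Let $j$ be a stage other than the last one, and suppose that $30mC^kr_j\le f(s)-f(w_j)$.
Then $Cr_j,C^2r_j,\dots,C^kr_j$ are scales, and Lemma~\ref{lem:expand} applies to each of them.
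This gives
$$|B_{C^{k+1}r_j}(w_j)|>Q^k\ge n,$$
which is impossible.
Writing $\Delta_j=f(s)-f(c_j)$, we conclude that
$$\Delta_j\le f(s)-f(w_j)<30mC^kr_j.$$
Since $v_j\in Z_j$, it follows from (\ref{eq:stage}) that
$$\Delta_{j+1}\ge\Delta_j+br_j\ge(1+C^{-k})\Delta_j.$$
So $\Delta_1\ge1$, and $\Delta_j$ at least doubles in every $C^k$ stages.
As $\Delta_j<n<2^L$, the last stage has index at most $LC^k$.
\end{proof}

It remains to turn the plan into a search.
The message cannot stay at $v_i$ until the desired link appears,
but (\ref{eq:jump}) leaves enough room to look for this link while walking on.

\begin{lemma}\label{lem:follow}
There is an $\eps$-direct search that reaches $t$ from $s$ in
$O\bigl(C^{k+1}(Q/q)\log^5n\bigr)$ expected steps.
\end{lemma}
\begin{proof}
In stage $i$ the search first goes from $c_i$ to $v_i$ along $P_i$.
We have $\dist(c_i,v_i)\le2br_i$, also in the last stage.
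If $i=0$ or the stage was entered by the walk, then $r_i=W$, and we use at most $2bW$ local steps.
Otherwise $c_i\in H_{r_i}$, and we use Lemma~\ref{lem:tree}.
All these steps are legal.

If the option chosen at stage $i$ is the walk, then the search is already at $c_{i+1}$.
Suppose it is a jump $(v,c,r)$.
Consider the $W$ consecutive vertices of $P_i$ that start with $v$.
They exist because $f(v)\ge8mr\ge W$.
If $x$ is one of them, then $\dist(v,x)<W\le r$.
So (\ref{eq:loss}) and (\ref{eq:jump}) give
$$7mr\le f(x)-f(c)\le32mr,\qquad \loss(x,c)\le2r+5r=7r.$$
As $1/m\le\eps$, the step from $x$ to $c$ is legal.
Also $\dist(x,c)\le32mr+7r\le2br$, so $c\in\Lambda(x)$.
The search walks through these vertices and moves to $c$ from the first one that has $c$ as a contact.
If none of them does, it gives up the plan and goes to $t$ by local steps along a shortest path.

The conditional probability of giving up in a given stage is at most $(1-\theta)^W\le n^{-2}$.
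There are at most $n$ stages, and giving up costs fewer than $n$ further steps.
So this event adds at most $1$ to the expectation.
Apart from it, the expected number of steps in a stage is at most
$$2bW+L^2/\theta+L+W=O\bigl(C(Q/q)\log^4n\bigr).$$
The claim now follows from Lemma~\ref{lem:stages}.
\end{proof}

We can now choose $Q$ and obtain the upper bound.

\begin{theorem}\label{thm:upper}
For $2/n\le\eps\le1$ and $1\le q\le n$ we have $T_\eps(n,q)\le2^{O(F)}\log^5n$.
The same bound holds for $\Tmon(n,q)$, with $\lambda=1$.
\end{theorem}
\begin{proof}
Let $Q=\max\{q,2^\sigma\}$.
Then $\log Q\ge(\sigma+\log q)/2$, and so $\lambda\log n/\log Q\le2F$.
Since $\sigma+\log q\le2\log n$, we also have $\lambda\le2F$.
Thus
$$\lambda(k+1)\le2\lambda+\frac{\lambda\log n}{\log Q}\le6F.$$
As $m\le2/\eps=2^\lambda$, we have $C\le601\cdot2^\lambda=2^{O(\lambda)}$, and hence $C^{k+1}=2^{O(F)}$.

If $Q>q$, then $\log q<\sigma$ and $F=\sigma^2/(\sigma+\log q)\ge\sigma/2$.
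So $Q/q\le2^{2F}$ in all cases, and Lemma~\ref{lem:follow} gives the bound on $T_\eps(n,q)$.
The second statement follows from $\Tmon(n,q)\le T_1(n,q)$.
\end{proof}

The search we described remembers its plan, but this is only a convenience of the analysis.
Call a search \emph{memoryless} if each step is determined by the target, the current vertex and the contacts of that vertex.

\begin{corollary}\label{cor:memoryless}
The bounds of Theorem~\ref{thm:upper} are attained by memoryless searches.
\end{corollary}
\begin{proof}
Fix the augmentation and the target.
For $x\ne t$, let $A(x)$ be the random set of neighbors and contacts of $x$ to which a step is legal.
It is nonempty, and all its elements are closer to $t$ than $x$ is.
So we may define $\tau(t)=0$ and, by induction on $f(x)$,
$$\tau(x)=1+\mathbb{E}\Bigl[\min_{y\in A(x)}\tau(y)\Bigr].$$
The search that moves to a vertex of $A(x)$ with the smallest $\tau$, breaking ties in a fixed order, is memoryless.
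It takes $\tau(s)$ expected steps.
When any legal search moves to $x$, it has not yet seen the contacts of $x$ or of any closer vertex.
By induction on $f(x)$, it needs at least $\tau(x)$ further steps in expectation, whatever its history.
So the memoryless search is at least as fast as the one in Lemma~\ref{lem:follow}.
\end{proof}

\section{A lower bound for the search time}
\label{sec:lower}
In this section we show that the exponent $F$ cannot be improved by more than a constant factor.
For the monotone version this is the construction of~\cite{fll}, with the budget as a parameter.
For small $\eps$ we replace the cycles in that construction by graphs with more directions.

Fix one of the two versions, and let $X$ be a connected Cayley graph of a finite abelian group.
We say that $X$ \emph{has $p$ directions up to distance $D$} if it has generators $g_0,\dots,g_{p-1}$
such that, for every vertex $x$ and every integer $1\le\rho\le D$,
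\begin{itemize}
\item[(a)] $\dist(x,x+\rho g_u)=\rho$ for each $u$;
\item[(b)] for each vertex $y$, the step from $x$ to $y$ is legal for the target $x+\rho g_u$ for at most one $u$;
\item[(c)] when the target is $x+\rho g_u$, the only legal local step from $x$ goes to $x+g_u$.
\end{itemize}

\begin{lemma}\label{lem:count}
If $X$ has $p\ge2Dq$ directions up to distance $D$, then its search time with budget $q$ is at least $D/2$.
\end{lemma}
\begin{proof}
Fix the contacts of all vertices.
Choose a vertex $s$ and an index $u$ uniformly and independently, and put $x_i=s+ig_u$ and $t=x_D$.
For each $0\le i<D$, the vertex $x_i$ is uniform and independent of $u$, and $t=x_i+(D-i)g_u$.
By (b), the probability that $x_i$ has a legal step to one of its contacts is at most $q/p$.
So with probability at least $1/2$, none of $x_0,\dots,x_{D-1}$ has one.
By (a) and (c), the only legal route is then $x_0,x_1,\dots,x_D$, which has $D$ steps.
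Averaging over the contacts, we see that for every augmentation and every search, some pair $(s,t)$ needs at least $D/2$ expected steps.
\end{proof}

Next we give two small graphs with this property.

\begin{lemma}\label{lem:factor}
Let $D$ be a positive integer.
\begin{enumerate}
\item In both versions, the cycle on $4D$ vertices has $2$ directions up to distance $D$.
\item If $p\ge3$ and $\eps\le1/(2p^2)$, then in the $\eps$-direct version some graph with at most $(5Dp^2)^3$ vertices
has $p$ directions up to distance $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the cycle $\mathbb{Z}_{4D}$, take the generators $1$ and $-1$.
Properties (a) and (c) are clear.
A step from $x$ to $y$ makes positive progress toward $x\pm\rho$ only if $\pm(y-x)\in\{1,\dots,2\rho-1\}$ modulo $4D$.
Since $4\rho-2<4D$, this cannot hold for both signs, and (b) follows.

For the second part, let $M=4Dp^2+1$.
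Let $X$ be the Cayley graph of $\mathbb{Z}_M^3$ with generators $\pm g_u$, where $g_u=(1,u,u^2)$ for $0\le u<p$.
It is connected, because $g_0,g_1,g_2$ have determinant $2$ and $M$ is odd.
Every edge changes the first coordinate by $\pm1$, which gives (a).

For each $u$, define a linear function on $\mathbb{Z}^3$ by
$$\varphi_u(a_0,a_1,a_2)=a_0-\frac{u^2a_0-2ua_1+a_2}{p^2}.$$
Then $\varphi_u(g_v)=1-(u-v)^2/p^2>0$.
So $\varphi_u(g_u)=1$, and $\varphi_u$ is at most $1-1/p^2$ on all other generators, including the negative ones.

Given $x$ and $y$, fix a shortest path from $x$ to $y$.
Let $\ell$ be its length and $z\in\mathbb{Z}^3$ the sum of its generators.
Suppose that the step from $x$ to $y$ is legal for $t=x+\rho g_u$.
Then $\ell\le2\rho$ and $\dist(y,t)<\rho$.
Let $z'\in\mathbb{Z}^3$ be the sum of the generators on a shortest path from $y$ to $t$.
The vector $z+z'-\rho g_u$ vanishes modulo $M$.
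It is a sum of at most $4D$ generators, so its coordinates are smaller than $M$ in absolute value.
Hence it vanishes in $\mathbb{Z}^3$, and
$$\varphi_u(z)=\rho-\varphi_u(z')\ge\rho-\dist(y,t)\ge\frac{\ell}{1+\eps}>\Bigl(1-\frac1{2p^2}\Bigr)\ell.$$
It follows that more than half of the generators on the fixed path are equal to $g_u$.
This can hold for only one $u$, which proves (b).
The case $\ell=1$ proves (c).
\end{proof}

The number of directions can be multiplied by taking products.
Let $X^d$ be the strong product of $d$ copies of $X$.
Two distinct vertices of $X^d$ are adjacent if they are equal or adjacent in every coordinate.
This is a Cayley graph of the product group, and distance in it is the maximum of the distances in the coordinates.

\begin{lemma}\label{lem:product}
If $X$ has $p$ directions up to distance $D$, then $X^d$ has $p^d$ directions up to distance $D$.
\end{lemma}
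\begin{proof}
Take the generators $g=(g_{u_1},\dots,g_{u_d})$.
The target $x+\rho g$ is at distance exactly $\rho$ from $x$ in every coordinate, which gives (a).
Consider a legal step from $x$ with length $\ell$ and progress $\pi$.
In each coordinate it has length at most $\ell$ and progress at least $\pi$, so it is a legal step in $X$.
Properties (b) and (c) follow by applying them to each coordinate.
\end{proof}

We now choose the parameters so that the product has at most $n$ vertices.

\begin{theorem}\label{thm:lower}
Let $n\ge2^{34}$, $2/n\le\eps\le1$ and $1\le q\le n^{1/10}$.
Then $T_\eps(n,q)\ge2^{F/2000}/20$.
The same bound holds for $\Tmon(n,q)$, with $\lambda=1$.
\end{theorem}
\begin{proof}
Let $D=\lfloor2^{F/2000}/5\rfloor$.
If $D=0$, then the claimed bound is less than $1$, so we may assume that $D\ge1$.
Put
$$p=\bigl\lceil2^{\lambda/100}\bigr\rceil,\qquad d=\left\lceil\frac{\log(2Dq)}{\log p}\right\rceil,\qquad \delta=\log(5D).$$
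Then $p\ge2$ and $\lambda/100\le\log p\le1+\lambda/100$.
If $p=2$, which includes the monotone version, let $X$ be the cycle of Lemma~\ref{lem:factor}.
If $p\ge3$, then $\lambda>100$ and $2p^2\le2^{3+\lambda/50}\le2^{\lambda-1}=1/\eps$.
In this case let $X$ be the second graph of that lemma.

Since $p^d\ge2Dq$, Lemmas~\ref{lem:count} and~\ref{lem:product} show that the search time of $X^d$ is at least
$D/2\ge2^{F/2000}/20$.
In both cases $X$ has at most $(5Dp^2)^3$ vertices, so
\begin{align*}
\log|V(X^d)|&\le3\Bigl(1+\frac{\delta+\log q}{\log p}\Bigr)(\delta+2\log p)\\
&=9\delta+6\log p+6\log q+\frac{3\delta(\delta+\log q)}{\log p}.
\end{align*}
We have $\delta\le F/2000$ and $F\le\sigma\le\log n$.
So the first three terms add up to at most $6+0.67\log n$, and the last one is at most
$$\frac{300}{\lambda}\cdot\frac{F}{2000}\,(\sigma+\log q)=0.15\log n.$$
As $\log n\ge34$, the total is at most $\log n$.
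\end{proof}

Together, the two theorems give all the entries of Table~\ref{t:results}.

\begin{corollary}
For large $n$, $2/n\le\eps\le1$ and $1\le q\le n^{1/\log\log n}$, the worst search time is $2^{\Theta(F)}$ in both versions.
In particular,
$$\Tmon(n,1)=2^{\Theta(\sqrt{\log n})}\qquad\text{and}\qquad T_\eps(n,1)=2^{\Theta(\sqrt{\log n\,\log(2/\eps)})}.$$
\end{corollary}
\begin{proof}
In this range $q\le n^{1/10}$, and
$$\frac1F=\frac1\sigma+\frac{\log q}{\lambda\log n}\le\frac{2}{\log\log n}.$$
Hence $\log^5n=2^{O(F)}$, and the claim follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}
We found the worst-case cost of monotone search in augmented graphs, up to a constant factor in the exponent.
With one link per vertex it is $2^{\Theta(\sqrt{\log n})}$, so in this sense the tori of~\cite{fll} are as hard as any graph.
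We made no effort to reduce the constants, and it would be interesting to know whether $\log\Tmon(n,1)/\sqrt{\log n}$ has a limit.

Our search is memoryless, but it is not greedy.
It may refuse a contact that is closer to the target, because staying on an exact shortest path from a hub is worth more.
The lower bound applies to greedy search, while the upper bound does not.
Can every graph be augmented so that greedy search itself takes $2^{O(\sqrt{\log n})}$ steps?

Finally, for budgets well above $n^{1/\log\log n}$, the factor $\log^5n$ dominates our upper bound for monotone search.
For instance, when $q=\lfloor n^{1/10}\rfloor$ we have a polylogarithmic upper bound and only a constant lower bound.
We do not know whether a bounded number of steps suffices in this case.

\begin{thebibliography}{99}

\bibitem{abraham} I.~Abraham and C.~Gavoille. Object location using path separators. In \emph{Proc.\ PODC}, 2006.

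\bibitem{adhl} N.~Alon, E.~D.~Demaine, M.~Hajiaghayi and T.~Leighton. Basic network creation games. In \emph{Proc.\ SPAA}, 2010.

\bibitem{awerbuch} B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{Proc.\ FOCS}, 1990.

\bibitem{behrend} F.~A.~Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc.\ Natl.\ Acad.\ Sci.\ USA} 32 (1946), 331--332.

\bibitem{conroy} J.~Conroy, M.~Daneshvaramoli, C.~Musco, C.~Musco and J.~Spalding-Jamieson. Balanced Voronoi partitions, self-approaching sequences, and applications to efficiently navigable graphs. arXiv:2611.32667, 2026.

\bibitem{demaine} E.~D.~Demaine, M.~Hajiaghayi, H.~Mahini and M.~Zadimoghaddam. The price of anarchy in network creation games. In \emph{Proc.\ PODC}, 2007.

\bibitem{diwan} H.~Diwan, J.~Gou, C.~Musco, C.~Musco and T.~Suel. Navigable graphs for high-dimensional nearest neighbor search: constructions and limits. In \emph{Proc.\ NeurIPS}, 2024.

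\bibitem{duchon} P.~Duchon, N.~Hanusse, E.~Lebhar and N.~Schabanel. Could any graph be turned into a small-world? \emph{Theoret.\ Comput.\ Sci.} 355 (2006), 96--103.

\bibitem{ehsani} S.~Ehsani, S.~Shokat Fadaee, M.~Fazli, A.~Mehrabian, S.~Sadeghian Sadeghabad, M.~Safari and M.~Saghafian. On a bounded budget network creation game. arXiv:1111.0554, 2011.

\bibitem{fraigniaud} P.~Fraigniaud. Greedy routing in tree-decomposed graphs. In \emph{Proc.\ ESA}, 2005.

\bibitem{fgkll} P.~Fraigniaud, C.~Gavoille, A.~Kosowski, E.~Lebhar and Z.~Lotker. Universal augmentation schemes for network navigability. \emph{Theoret.\ Comput.\ Sci.} 410 (2009), 1970--1981.

\bibitem{fg} P.~Fraigniaud and G.~Giakkoupis. On the searchability of small-world networks with arbitrary underlying structure. In \emph{Proc.\ STOC}, 2010.

\bibitem{fll} P.~Fraigniaud, E.~Lebhar and Z.~Lotker. A doubling dimension threshold $\Theta(\log\log n)$ for augmented graph navigability. In \emph{Proc.\ ESA}, 2006.

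\bibitem{hesse} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In \emph{Proc.\ SODA}, 2003.

\bibitem{kleinberg} J.~Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{Proc.\ STOC}, 2000.

\bibitem{milgram} S.~Milgram. The small world problem. \emph{Psychology Today}, 1967.

\bibitem{sleator} D.~D.~Sleator and R.~E.~Tarjan. A data structure for dynamic trees. \emph{J.\ Comput.\ System Sci.} 26 (1983), 362--391.

\bibitem{slivkins} A.~Slivkins. Distance estimation and object location via rings of neighbors. In \emph{Proc.\ PODC}, 2005.

\end{thebibliography}

\end{document}
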